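\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newcommand{\E}{\operatorname{E}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cd}{\xrightarrow{\mathcal D}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}

\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the functional central limit theorem for linear processes with space-varying memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the linear process $X_k=\sum_{j\ge0}(j+1)^{-D}\varepsilon_{k-j}$ in $L_2(\mu)$, where $D$ is multiplication by a function $d$ and the innovations are centred, independent and identically distributed. Characiejus and Ra\v ckauskas proved functional central limit theorems for this process when $1/2<d<1$ and when $d=1$. We deduce both from Donsker's theorem and Doob's inequality by writing the normalized polygonal line as a weighted sum of shifts of one random walk. The proof uses second moments only, so the assumption of a moment of order $p>2$ is removed from both theorems. It also gives the operator self-similar limit as an integral of shifts of a Wiener process.
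\end{abstract}

\section{Introduction}

A random process is self-similar when a change of the time unit has the same effect on its law as a change of the space unit. The theory goes back to Lamperti~\cite{lamperti}, and the fractional Brownian motion of Mandelbrot and Van Ness~\cite{mvn} is the standard example. Laha and Rohatgi~\cite{laha} allowed space to be rescaled by matrices. Matache and Matache~\cite{matache} took the notion to Banach spaces.

\begin{dfn*}
A process $\{\xi(t):t\ge0\}$ in a Banach space is called operator self-similar if for every $a>0$ there is a bounded linear operator $T(a)$ such that $\{\xi(at)\}$ and $\{T(a)\xi(t)\}$ have the same finite-dimensional distributions.
\end{dfn*}

Such processes occur as limits of partial sums with long memory. Let $(\mathbb S,\mathcal S,\mu)$ be a $\sigma$-finite measure space for which the real Hilbert space $L_2(\mu)$ is separable. Throughout, $\{\varepsilon_k:k\in\mathbb Z\}$ are independent copies of a centred random element of $L_2(\mu)$ with $\E\|\varepsilon_0\|^2<\infty$. Let $D$ be multiplication by a measurable function $d:\mathbb S\to(1/2,\infty)$, so that $x^{-D}$ is multiplication by $x^{-d}$. Put
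\begin{equation}\label{eq:X}
X_k=\sum_{j=1}^\infty j^{-D}\varepsilon_{k+1-j},\qquad
\zeta_n(t)=\int_0^{nt}X_{\lceil y\rceil}\dd y,\quad t\in[0,1].
\end{equation}
Thus $\zeta_n$ is the polygonal line that takes the value $X_1+\dots+X_k$ at $k/n$.

For real-valued linear processes, convergence of normalized polygonal lines to fractional Brownian motion is due to Davydov~\cite{davydov}; see Konstantopoulos and Sakhanenko~\cite{ks} for a treatment under finite variance. Ra\v ckauskas and Suquet studied operator coefficients with summable norms in~\cite{rs2010}, and a memory operator that commutes with the covariance of $\varepsilon_0$ in~\cite{rs2011}. Characiejus and Ra\v ckauskas~\cite{cr} treated~\eqref{eq:X} without commutativity. Their Theorem~1 says that, for $1/2<d<1$ and $H=\frac32I-D$, the sequence $n^{-H}\zeta_n$ converges in distribution in $C([0,1];L_2(\mu))$ to an operator self-similar Gaussian process. Their Theorem~2 says that, for $d=1$, the sequence $(\sqrt n\log n)^{-1}\zeta_n$ converges to a Wiener process. Both require a moment of order $p>2$ unless $\esssup d<1$. D\"uker~\cite{duker} extended the first theorem to normal operators, with the same scheme of proof and the corresponding moment conditions.

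The proof in~\cite{cr} treats finite-dimensional distributions and tightness separately. The first part uses asymptotics of cross-covariances, a Gaussian comparison lemma and a criterion for weak convergence in $L_2(\mu)$. The second uses an earlier central limit theorem for $\{X_k\}$, a Rosenthal-type inequality in Banach spaces and estimates of the $p$th moments of increments.

We need none of these. For a two-sided rescaled random walk $W_n$ built from the innovations, there is the exact identity
$$
n^{-H}\zeta_n(t)=\frac1n\sum_{j=1}^\infty(j/n)^{-D}\bigl[W_n(t-j/n)-W_n(-j/n)\bigr].
$$
The right-hand side is a Riemann sum. By Donsker's theorem, its part with $1/m<j/n\le m$ converges to the corresponding part of $\int_0^\infty x^{-D}[W(t-x)-W(-x)]\dd x$, where $W$ is a Wiener process. The smaller lags are controlled by Doob's inequality and the larger ones by the triangle inequality, directly in the uniform norm. When $d=1$, the normalized weights concentrate at $x=0$ and the limit is $W$ itself.

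Several of these devices are known. Peligrad and Utev~\cite[Lemma~2 and Proposition~4]{pu} expand a linear process with summable coefficients in shifted walks, truncate the expansion and obtain the limit by Fatou's lemma. We follow their scheme. In one dimension, the integral above is the representation of~\cite{mvn} integrated by parts, and Szabados~\cite{szabados} uses such a form to approximate fractional Brownian motion by random walks. Yu~\cite{yu} combines shifted walks with Donsker's theorem for scalar tempered coefficients of order $1/j$, assuming a moment of order greater than two. Our contribution is to apply the two elementary bounds of Proposition~\ref{prp:max} to the two ends of the sum. They keep the coefficients inside the integral over $\mathbb S$, so $d$ may approach both $1/2$ and $1$ and second moments still suffice.

Section~\ref{sec:pre} contains the identity and the two bounds. The limit process is constructed in Section~\ref{sec:oss}, and the theorems are stated and deduced in Section~\ref{sec:main}. No result of~\cite{cr} is used.

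\section{Preliminaries}\label{sec:pre}

\subsection{Construction of $\{X_k\}$}

Write $(f\otimes g)(r,s)=f(r)g(s)$ and define the Bochner means
$$
\sigma^2=\E\varepsilon_0^2\in L_1(\mu),\qquad
\sigma(\cdot,\cdot)=\E[\varepsilon_0\otimes\varepsilon_0]\in L_2(\mu\otimes\mu).
$$
We identify a bounded measurable function on $\mathbb S$ with the operator of multiplication by it. For finitely many such functions $a_j$, independence gives
\begin{equation}\label{eq:iso}
\E\Bigl\|\sum_ja_j\varepsilon_{k+1-j}\Bigr\|^2=\int_{\mathbb S}\sum_ja_j^2\,\sigma^2\dd\mu.
\end{equation}
Since $\sum_{j\ge1}j^{-2d}\le1+(2d-1)^{-1}$, the series in~\eqref{eq:X} converges in mean square if $\int_{\mathbb S}(2d-1)^{-1}\sigma^2\dd\mu<\infty$. This holds in every case considered below.

\subsection{Random polygonal functions $\{\zeta_n\}$}

Let $\mathcal C=C([0,1];L_2(\mu))$ and $\mathcal C_m=C([-m,1];L_2(\mu))$ for integers $m\ge1$. Both carry the uniform norm $\|\cdot\|_\infty$. For $w\in\mathcal C_m$ and $x\in[0,m]$, define $\theta_xw\in\mathcal C$ by
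$$
\theta_xw(t)=w(t-x)-w(-x),\quad t\in[0,1].
$$
Then $\|\theta_xw\|_\infty\le2\|w\|_\infty$. The map $x\mapsto\theta_xw$ is continuous because $w$ is uniformly continuous.

Define the two-sided walk
$$
W_n(t)=n^{-1/2}\int_0^{nt}\varepsilon_{\lceil y\rceil+1}\dd y,\quad t\in\mathbb R.
$$
A change of variable shows that, for integers $j\ge1$,
\begin{equation}\label{eq:shift}
\theta_{j/n}W_n(t)=n^{-1/2}\int_0^{nt}\varepsilon_{\lceil y\rceil+1-j}\dd y.
\end{equation}
Multiplying by $j^{-D}$ and summing over $j$, we obtain
\begin{equation}\label{eq:id}
n^{-1/2}\zeta_n=\sum_{j=1}^\infty j^{-D}\theta_{j/n}W_n.
\end{equation}
This series converges in mean square in $\mathcal C$, since $\zeta_n$ is a bounded linear function of $(X_1,\dots,X_n)$.

\begin{prp}\label{prp:max}
Let $Y=\sum_ja_j\theta_{j/n}W_n$ be a finite sum in which the $a_j$ are bounded non-negative measurable functions on $\mathbb S$. Then
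\begin{align}
\E\|Y\|_\infty^2&\le4\int_{\mathbb S}\Bigl(\sum_ja_j\Bigr)^2\sigma^2\dd\mu,\label{eq:near}\\
\E\|Y\|_\infty^2&\le n\int_{\mathbb S}\sum_ja_j^2\,\sigma^2\dd\mu.\label{eq:far}
\end{align}
Both bounds remain true for series that converge in mean square in $\mathcal C$.
\end{prp}

\begin{proof}
Put $a=\sum_ja_j$. The Cauchy--Schwarz inequality gives $(\sum_ja_jf_j)^2\le\sum_jaa_jf_j^2$ pointwise on $\mathbb S$ for any functions $f_j$. Hence
$$
\|Y\|_\infty^2\le\sum_j\bigl\|(aa_j)^{1/2}\theta_{j/n}W_n\bigr\|_\infty^2.
$$
By~\eqref{eq:shift}, the $j$th function on the right is a polygonal line with $n$ independent steps, each distributed as $n^{-1/2}(aa_j)^{1/2}\varepsilon_0$. Its norm is largest at a vertex, and the norms at the vertices form a submartingale. By Doob's inequality, the $j$th term has mean at most $4\int_{\mathbb S}aa_j\sigma^2\dd\mu$. Summation gives~\eqref{eq:near}.

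Next, \eqref{eq:shift} shows that $Y(t)=n^{-1/2}\int_0^{nt}\xi_{\lceil y\rceil}\dd y$ with $\xi_k=\sum_ja_j\varepsilon_{k+1-j}$. Therefore
$$
\|Y\|_\infty^2\le\frac1n\Bigl(\sum_{k=1}^n\|\xi_k\|\Bigr)^2\le\sum_{k=1}^n\|\xi_k\|^2,
$$
and~\eqref{eq:far} follows from~\eqref{eq:iso}. For a series, pass to the limit along its partial sums.
\end{proof}

\subsection{Convergence of the random walks $\{W_n\}$}

We write $\cd$ for convergence in distribution. We use three standard facts about random elements of separable Banach spaces; see Billingsley~\cite[Theorems~4.2, 5.5 and~5.3]{billingsley}.
\begin{enumerate}[(A)]
\item Suppose that $Z_{n,m}\cd Y_m$ as $n\to\infty$ for each $m$, that $Y_m\cd Y$, and that $\lim_m\limsup_n\E\|Z_n-Z_{n,m}\|^2=0$. Then $Z_n\cd Y$.
\item If $Y_n\cd Y$ and the measurable maps $T_n,T$ satisfy $T_n(w_n)\to T(w)$ whenever $w_n\to w$, then $T_n(Y_n)\cd T(Y)$.
\item If $Y_n\cd Y$, then $\E\|Y\|^2\le\liminf_n\E\|Y_n\|^2$.
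\end{enumerate}

Let $W=\{W(t):t\in\mathbb R\}$ be a two-sided Wiener process in $L_2(\mu)$ with the covariance of $\varepsilon_0$. That is, $W$ is continuous, centred and Gaussian, $W(0)=0$, its increments are independent, and $W(t)-W(u)$ has covariance kernel $|t-u|\,\sigma(\cdot,\cdot)$.

\begin{prp}\label{prp:donsker}
Let $T_n,T:\mathcal C_m\to\mathcal C$ be bounded linear maps such that $T_nw\to Tw$ for every $w\in\mathcal C_m$. Then $T_nW_n\cd TW$ in $\mathcal C$.
\end{prp}

\begin{proof}
The norms $\|T_n\|$ are bounded by the Banach--Steinhaus theorem, so $w_n\to w$ implies $T_nw_n\to Tw$. By (B), it is enough to know that $W_n\cd W$ in $\mathcal C_m$.

This is Donsker's theorem for independent summands in a Hilbert space (see Kuelbs~\cite{kuelbs}). For completeness, we recall how it follows from the finite-dimensional theorem. Let $P_q$ be orthogonal projections of finite rank that increase to the identity. The finite-dimensional theorem, applied to the two independent halves of $W_n$, gives $P_qW_n\cd P_qW$. As $q\to\infty$, we have $P_qW\to W$ in $\mathcal C_m$ because $W([-m,1])$ is compact. By Doob's inequality,
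$$
\sup_n\E\|W_n-P_qW_n\|_\infty^2\le4(m+1)\E\|\varepsilon_0-P_q\varepsilon_0\|^2\to0.
$$
Now (A) applies.
\end{proof}

\section{Operator self-similar process}\label{sec:oss}

In this section $1/2<d(s)<1$ for all $s\in\mathbb S$, and
\begin{equation}\label{eq:cond}
\int_{\mathbb S}\Bigl[\frac1{(1-d)^2}+\frac1{2d-1}\Bigr]\sigma^2\dd\mu<\infty.
\end{equation}
The operator $n^{-H}$ is multiplication by $n^{d-3/2}$, so~\eqref{eq:id} becomes
$$
n^{-H}\zeta_n=\frac1n\sum_{j=1}^\infty(j/n)^{-D}\theta_{j/n}W_n.
$$
For integers $m\ge2$, define bounded linear maps from $\mathcal C_m$ to $\mathcal C$ by
$$
R_{n,m}w=\frac1n\sum_{n/m<j\le nm}(j/n)^{-D}\theta_{j/n}w,\qquad
R_mw=\int_{1/m}^mx^{-D}\theta_xw\dd x.
$$
Since $d$ is bounded, the integrand is a continuous $\mathcal C$-valued function of $x$. Its Riemann sums therefore converge:
\begin{equation}\label{eq:riemann}
R_{n,m}w\to R_mw\quad\text{as }n\to\infty,\text{ for every }w\in\mathcal C_m.
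\end{equation}
The omitted lags are negligible uniformly in $n$.

\begin{prp}\label{prp:tails}
The numbers $\delta_m=\sup_n\E\|n^{-H}\zeta_n-R_{n,m}W_n\|_\infty^2$ tend to $0$ as $m\to\infty$.
\end{prp}

\begin{proof}
Let $a_j=n^{-1}(j/n)^{-d}$. As $x^{-d}$ decreases in $x$,
$$
\sum_{1\le j\le n/m}a_j\le\int_0^{1/m}x^{-d}\dd x=\frac{m^{d-1}}{1-d},\qquad
n\sum_{j>nm}a_j^2\le\int_m^\infty x^{-2d}\dd x=\frac{m^{1-2d}}{2d-1}.
$$
Apply~\eqref{eq:near} to the lags $j\le n/m$ and~\eqref{eq:far} to the lags $j>nm$. This gives
$$
\delta_m\le\int_{\mathbb S}\Bigl[\frac{8m^{2d-2}}{(1-d)^2}+\frac{2m^{1-2d}}{2d-1}\Bigr]\sigma^2\dd\mu.
$$
Both exponents of $m$ are negative at every point of $\mathbb S$. The integral tends to $0$ by~\eqref{eq:cond} and dominated convergence.
\end{proof}

We now construct the limit and check that it is the process of~\cite{cr}. In the notation of that paper,
$$
d(r,s)=d(r)+d(s),\qquad c(r,s)=\int_0^\infty x^{-d(r)}(x+1)^{-d(s)}\dd x,
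$$
and $C(r,s;h)$ equals $c(r,s)$ for $h<0$ and $c(s,r)$ for $h\ge0$. The limit there is the centred Gaussian process with covariance
\begin{multline}\label{eq:V}
V((r,t),(s,u))=\frac{\sigma(r,s)}{[2-d(r,s)][3-d(r,s)]}\\
\times\bigl[c(s,r)t^{3-d(r,s)}+c(r,s)u^{3-d(r,s)}-C(r,s;t-u)|t-u|^{3-d(r,s)}\bigr].
\end{multline}

\begin{prp}\label{prp:limit}
As $m\to\infty$, $R_mW$ converges in mean square in $\mathcal C$ to a centred Gaussian element
\begin{equation}\label{eq:G}
\mathcal G=\int_0^\infty x^{-D}\theta_xW\dd x.
\end{equation}
For all $t,u\in[0,1]$, the kernel $\E[\mathcal G(t)\otimes\mathcal G(u)]$ equals $V((\cdot,t),(\cdot,u))$ almost everywhere.
\end{prp}

\begin{proof}
For $l\le m$, Proposition~\ref{prp:donsker} and~\eqref{eq:riemann} give $(R_{n,m}-R_{n,l})W_n\cd(R_m-R_l)W$. By (C),
$$
\E\|R_mW-R_lW\|_\infty^2\le2\delta_m+2\delta_l.
$$
So the mean square limit $\mathcal G$ exists. It is centred Gaussian because each $R_mW$ is.

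The covariance kernel of two increments of $W$ is $\sigma(\cdot,\cdot)$ times the length of the intersection of their time intervals. By Fubini's theorem, $\E[R_mW(t)\otimes R_mW(u)]$ is thus the kernel $\sigma(r,s)K_m(r,s)$, where
$$
K_m(r,s)=\int_{1/m}^m\int_{1/m}^m\int_{\mathbb R}x^{-d(r)}y^{-d(s)}\,\mathbf 1_{[0,t]}(z+x)\,\mathbf 1_{[0,u]}(z+y)\dd z\dd y\dd x.
$$
Since $\|f\otimes g\|=\|f\|\|g\|$, the kernels $\sigma(\cdot,\cdot)K_m$ converge in $L_2(\mu\otimes\mu)$ to $\E[\mathcal G(t)\otimes\mathcal G(u)]$. It therefore suffices to find their pointwise limit. By monotone convergence and the substitution $\alpha=z+x$, $\beta=z+y$,
$$
\lim_{m\to\infty}K_m(r,s)=\int_0^t\int_0^u\rho(\beta-\alpha)\dd\beta\dd\alpha,
$$
where, for $h\ne0$,
$$
\rho(h)=\int_{\max(0,-h)}^\infty x^{-d(r)}(x+h)^{-d(s)}\dd x=C(r,s;-h)\,|h|^{1-d(r,s)}.
$$
As $d(r,s)<2$, the function $\rho$ is locally integrable and has the second primitive
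$$
F(h)=\frac{C(r,s;-h)\,|h|^{3-d(r,s)}}{[2-d(r,s)][3-d(r,s)]}.
$$
The double integral equals $F(-t)+F(u)-F(u-t)$. Multiplication by $\sigma(r,s)$ gives~\eqref{eq:V}.
\end{proof}

The functionals $w\mapsto\langle w(t),f\rangle$ generate the Borel $\sigma$-algebra of $\mathcal C$, so these kernels determine the law of a centred Gaussian element. Hence $\mathcal G$ has the law of the process denoted by the same letter in~\cite{cr}.

\begin{remark}
The construction works on any bounded time interval, with other constants. Formula~\eqref{eq:G} thus defines a continuous Gaussian process on $[0,\infty)$ with covariance $V$. Since $V((r,at),(s,au))=a^{3-d(r,s)}V((r,t),(s,u))$, this process is operator self-similar with $T(a)=a^H$.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{Functional central limit theorem}

Let $\mathcal G$ be given by~\eqref{eq:G}. Let $\mathcal G'=\theta_0W$ be the restriction of $W$ to $[0,1]$; its covariance is $\sigma(r,s)\min(t,u)$. Recall that $\E\varepsilon_0=0$ and $\E\|\varepsilon_0\|^2<\infty$ are standing assumptions.

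\begin{thm}\label{thm:1}
If $1/2<d(s)<1$ for all $s\in\mathbb S$ and~\eqref{eq:cond} holds, then
$$
n^{-H}\zeta_n\cd\mathcal G\quad\text{in }C([0,1];L_2(\mu)).
$$
\end{thm}

\begin{thm}\label{thm:2}
If $d(s)=1$ for all $s\in\mathbb S$, then
$$
(\sqrt n\log n)^{-1}\zeta_n\cd\mathcal G'\quad\text{in }C([0,1];L_2(\mu)).
$$
\end{thm}

\begin{remark}
Theorem~1 of~\cite{cr} assumes that
$$
\E\Bigl[\int_{\mathbb S}\frac{\varepsilon_0^2}{(1-d)^2}\dd\mu\Bigr]^{p/2}<\infty
\quad\text{and}\quad
\int_{\mathbb S}\frac{\sigma^2}{(1-d)(2d-1)}\dd\mu<\infty,
$$
with $p>2$, or with $p=2$ and $\esssup d<1$. In either case~\eqref{eq:cond} follows from Jensen's inequality and $1-d<1$. Theorem~2 of~\cite{cr} assumes that $\E\|\varepsilon_0\|^p<\infty$ for some $p>2$. Both results are therefore contained in the theorems above.
\end{remark}

\begin{remark}
Condition~\eqref{eq:cond} cannot be weakened. From $x+1\le2\max(1,x)$ we get $2c(s,s)\ge[1-d(s)]^{-1}+[2d(s)-1]^{-1}$. The limiting variance
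$$
V((s,1),(s,1))=\frac{\sigma^2(s)\,c(s,s)}{[1-d(s)][3-2d(s)]}
$$
is thus at least a quarter of the integrand in~\eqref{eq:cond}. A Gaussian element of $L_2(\mu)$ has a finite second moment, so~\eqref{eq:cond} is necessary for the limit process to take values in $L_2(\mu)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For each $m$, Proposition~\ref{prp:donsker} and~\eqref{eq:riemann} give $R_{n,m}W_n\cd R_mW$ as $n\to\infty$. By Proposition~\ref{prp:limit}, $R_mW\cd\mathcal G$ as $m\to\infty$. Proposition~\ref{prp:tails} supplies the remaining hypothesis of (A), with $Z_n=n^{-H}\zeta_n$ and $Z_{n,m}=R_{n,m}W_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $n\ge2$ and $w\in\mathcal C_1$, put
$$
T_nw=\sum_{j=1}^n\frac1{j\log n}\,\theta_{j/n}w.
$$
The sum of the weights tends to $1$. For each $\eta\in(0,1)$, the weights with $j>\eta n$ add up to at most $1/(\eta\log n)$, which tends to $0$. Since $x\mapsto\theta_xw$ is bounded and is continuous at $0$, it follows that $T_nw\to\theta_0w$. Proposition~\ref{prp:donsker} gives $T_nW_n\cd\mathcal G'$. Finally, by~\eqref{eq:id} and~\eqref{eq:far},
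$$
\E\bigl\|(\sqrt n\log n)^{-1}\zeta_n-T_nW_n\bigr\|_\infty^2
\le\frac{n\E\|\varepsilon_0\|^2}{\log^2n}\sum_{j>n}j^{-2}
\le\frac{\E\|\varepsilon_0\|^2}{\log^2n}\to0,
$$
so the two sequences have the same limit in distribution.
\end{proof}

\begin{remark}
The same argument recovers the short memory case $\underline d=\essinf d>1$, which is due to Ra\v ckauskas and Suquet~\cite{rs2010}. Let $A=\sum_{j\ge1}j^{-D}$ and $T_nw=\sum_{j=1}^nj^{-D}\theta_{j/n}w$. Dominated convergence gives $T_nw\to A\theta_0w$. By~\eqref{eq:far},
$$
\E\|n^{-1/2}\zeta_n-T_nW_n\|_\infty^2\le n^{2-2\underline d}\E\|\varepsilon_0\|^2\to0.
$$
Hence $n^{-1/2}\zeta_n\cd A\mathcal G'$. This is Theorem~3 of~\cite{cr}, except that the factor $A$ is missing from the statement in the arXiv version.
\end{remark}

\end{document}
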